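# The exact price of derandomized parallel repetition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derandomized parallel repetition aims to reduce the error of a game of size $n$ to $2^{-k}$ using $(1+o(1))\log n+O(k)$ random bits and $O(k)$ answer bits. This would prove the Projection Games Conjecture. We settle the question for all *local* amplification procedures. This class contains every repetition scheme, and it allows games of any degree and arbitrary compression of the answers.

The randomness goal is achievable for every game, by an elementary construction. The answer-length goal is impossible, even with $O(\log n)$ random bits: the right answer length is $2^{\Theta(k)}$. More generally, at size $n^{r+o(1)}$ with $D$-bit answers, the optimal error is $D^{-\Theta(r)}$. We also show that direct products with any constant number of provers cannot prove the Sliding Scale Conjecture.

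## 1. Introduction

### Previous work

**Barriers.** Feige and Kilian [FK] ruled out randomness-efficient repetition of games of small degree. Moshkovitz, Ramnarayan and Yuen [MRY] treated large degree, but only for one proof technique and small blow-up. They asked whether polynomial blow-up with exponential error decay can be ruled out. Bogdanov [Bog] showed that Dinur's graph powering [Din] can get stuck at error $1/2$.

**Two-query constructions.**

- Moshkovitz and Raz [MR] obtained PCPs of size $n^{1+o(1)}\mathrm{poly}(1/\varepsilon)$ with error $\varepsilon$ and $\mathrm{poly}(1/\varepsilon)$ answer bits.
- Dinur and Steurer [DS] reached error $(\log n)^{-c}$ for every $c$, with polynomial size and alphabet.
- Bafna, Minzer, Vyas and Yun [BMVY] obtained size $n(\log n)^{C(\varepsilon)}$ for constant $\varepsilon$, using high-dimensional expanders.
- Dikstein et al. recently obtained size $n(\log n)^{O(1)}$ for errors down to $1/\mathrm{polylog}\,n$, also using high-dimensional expanders. I know this work through its description in [DOV].
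- Hopkins and Ray [HR] gave an elementary construction, with blow-up $\exp(O(\sqrt{\log n\log\log n}))$.

All of these need $(1/\varepsilon)^{\Omega(1)}$ answer bits, whereas the conjecture asks for $O(\log(1/\varepsilon))$.

**More queries.** With polynomial size and alphabet, constantly many queries give error $2^{-(\log n)^{1-\alpha}}$ for every $\alpha>0$ [DFKRS]. The Sliding Scale Conjecture asks for error $n^{-\Omega(1)}$.

### The model

Let $\Phi$ be a constraint system over an alphabet $\Sigma$, for example a two-prover game. An assignment to a set of variables is **legal** if it satisfies every constraint contained in that set.

**Definition.** A one-round game is **$K$-local over $\Phi$** if each question $u$ has a set $S_u$ of at most $K$ variables and an *honest answer* $f_u:\Sigma^{S_u}\to\Gamma$ with the following property. For every tuple of questions asked, and every legal assignment to the union of their sets, the verifier accepts the honest answers.

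If $\Phi$ is satisfiable, such a game has value 1. The questions, their distribution and the functions $f_u$ may depend arbitrarily on $\Phi$. Correlated repetition, fortification, graph powering, routing and direct-product tests all produce local games. So does composing their answers with inner PCPs that have perfect completeness.

### Results

**Theorem 1 (barrier).** There are $c>0$ and, for all large $n$, a Boolean system $\Phi$ of arity 14, with $n$ variables, $8n$ constraints and value at most $3/4$, such that the following holds. For $K<cn$, every $K$-local two-prover game over $\Phi$ with at most $N$ questions per prover and answer alphabet $\Gamma$, $|\Gamma|\ge2$, has value at least
$$\tfrac13\,(224\ln|\Gamma|)^{-r},\qquad r=\left\lfloor\frac{\log N}{\log(cn/K)}\right\rfloor .$$

So polynomial size and alphabet force error $1/\mathrm{polylog}\,n$, even if each answer is an arbitrary function of $n^{0.99}$ variables. With polynomial size and $O(k)$ answer bits, the error is at least $k^{-O(1)}$. This answers the question of [MRY], with no assumption on the degree or on the soundness proof.

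**Theorem 2 (construction).** Fix $\Sigma$ and the arity. Given $\Phi$ with $n\ge2$ constraints and $\varepsilon,\delta\in(0,1/2]$, let $B=(\log_2 n)/(\varepsilon\delta)$. In deterministic time $\mathrm{poly}(n,B)$ one can construct a $B^{O(1)}$-local projection game with $nB^{O(1)}$ edges, whose value is at most $\varepsilon$ whenever $\mathrm{val}(\Phi)\le1-\delta$. One can require either of the following:

(a) The answers are simply the values of the variables in $S_u$.

(b) The answers have $\varepsilon^{-O(1)}$ bits.

For constant $\delta$ and $\varepsilon=2^{-k}$, the verifier uses $\log n+O(\log\log n+k)$ random bits.

**Corollary 3 (the tradeoff).** Fix an integer $r\ge1$, and let $D\le n^{o(1)}$ be sufficiently large in terms of $r$. On systems of value at most $3/4$, the best error that $n^{o(1)}$-local two-prover games of size $n^{r+o(1)}$ with $D$-bit answers can guarantee is $D^{-\Theta(r)}$.

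*Proof.* The lower bound is Theorem 1. For the upper bound, apply Theorem 2(b) with $\varepsilon=(D/r)^{-\Omega(1)}$ and repeat the game $r$ times. The $r$-fold repetition of a projection game of value at most $\varepsilon$ has value at most $(4\varepsilon)^{r/4}$ [DS]. ∎

**Theorem 4 (more provers).** For every $q\ge2$ and all large $n$, there is a Boolean system of arity $O_q(1)$, with $n$ variables, $8n$ constraints and value at most $3/4$, such that the following holds. For $2\le K\le\sqrt n$, every $K$-local $q$-prover game over it with $N$ question tuples has value at least
$$N^{-O_q\left((\log K/\log n)^{1/(q-1)}\right)}.$$

For polynomial $N$ and $K=n^{o(1)}$, this is $n^{-o(1)}$. For polylogarithmic $K$, it has the same form as the error achieved in [DFKRS].

Dinur [Din] reduces 3SAT to systems of size $n\,\mathrm{polylog}\,n$ with constant arity, alphabet and gap. Theorem 2(b) therefore gives label cover of size $n(\log n/\varepsilon)^{O(1)}$ with error $\varepsilon$, for every $\varepsilon$. For $\varepsilon\ge1/\mathrm{polylog}\,n$, this size bound is the result of Dikstein et al. cited above. Our proof covers all $\varepsilon$ and uses no high-dimensional expanders or low-degree tests. Part (a) needs only ordinary expanders and Beneš routing.

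Theorems 1 and 4 do not refute the two conjectures. In particular, they do not cover reductions that encode the whole witness with a global code.

Entropies below are in nats.

## 2. The barriers

We use the closure method from lower bounds for random linear systems. Guessing a few shared variables goes back to [FK], and correlated sampling is used as in [Hol]. The main new step is Lemma 6. It assigns to any function a weighted set of variables whose total weight is controlled by the function's *output length*.

### 2.1 The hard instances

Fix $b\ge3$ and let $w=3b+5$. Let $\Phi$ consist of $8n$ independent random equations modulo 2, each on $w$ distinct variables. With probability $1-o(1)$, for a constant $c_0=c_0(w)>0$:

- $\mathrm{val}(\Phi)\le3/4$. The failure probability is at most $2^ne^{-n}$ by Hoeffding's inequality.
- Every $j\le c_0n$ equations involve at least $(w-2)j$ variables. For each $j$ the failure probability is at most $\binom{8n}{j}\binom{wj}{2j}\big(\frac{wj}{n-w}\big)^{2j}=O_w(j/n)^j$.

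Fix such a $\Phi$. Call a set of variables *small* if it has at most $c_0n$ elements. A small set $A$ contains $e(A)\le|A|/(w-2)$ equations.

Call $A$ *closed* if it contains every equation that has at least four variables in $A$. Intersections of closed sets are closed, so every set has a closure $\mathrm{cl}(A)$. Put $s=c_0n/(4w)$.

**Lemma 5.**

(a) Let $A$ be a union of at most $b$ closed sets, and let $A'\supseteq A$ be small. Every equation inside $A$ lies inside one of the closed sets. Every legal assignment to $A$ has the same positive number of legal extensions to $A'$.

(b) Every $H$ with $|H|\le s$ lies in a closed set $C=\mathrm{hull}(H)$ with $|C|\le w|H|$, such that $|\mathrm{cl}(C\cup X)\setminus C|\le w|X|$ whenever $|X|\le s$. In particular, $|\mathrm{cl}(X)|\le w|X|$.

*Proof.* (a) An equation inside none of the closed sets has at most $3b$ variables in $A$. This gives the first claim.

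Take any $j\ge1$ such equations inside $A'$. At least $2(w-2)j-wj=(w-4)j$ variables occur in exactly one of them. Since $w-4>3b$, one of these variables is outside $A$. So the equations inside $A'$ but not inside $A$ are linearly independent on the variables $A'\setminus A$. This gives the second claim.

(b) Let $C$ minimize $|C|-(w-3)e(C)$ among small supersets of $H$. The minimum lies between $|C|/(w-2)$ and $|H|$, so $|C|\le w|H|$.

Close $C\cup X$ by adding one equation at a time. After $j\le|X|+1$ additions the set is small. Relative to $C$, it has at most $|X|+(w-4)j$ new variables and at least $j$ new equations. Minimality gives $(w-3)j\le|X|+(w-4)j$, so $j\le|X|$. This proves the growth bound. The case $X=\emptyset$ shows that $C$ is closed. ∎

Let $x$ be a uniformly random legal assignment to a small set. By (a), its restriction to a union of at most three closed subsets is again uniform and legal. Each equation in that union lies inside one of the three sets. Hence, for closed subsets $A,A',C$,
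$$x_A\text{ and }x_{A'\cup C}\text{ are independent given }x_{A\cap(A'\cup C)}.\tag{1}$$

### 2.2 Information profiles

**Lemma 6.** Let $C$ be a hull. To each closed $S$ with $|S|\le s$ and each $f:\{0,1\}^S\to\Gamma$, one can assign a *profile* $p_f$ on the variables. It takes values in $[0,1]$, is supported on $S\setminus C$, and depends only on $f,S,C$. It satisfies
$$\sum_zp_f(z)\le2w\ln|\Gamma|.$$
For any two such pairs $(f,S)$ and $(g,S')$, with $x$ uniform and legal on $S\cup S'\cup C$,
$$I(f;g\mid x_C)\le2\sum_z\min\{p_f(z),p_g(z)\}.$$

*Proof.* **Definition.** Call $A\subseteq S$ *$\lambda$-stable* if $I(f;x_X\mid x_A)\le\lambda|X|$ for all $X\subseteq S\setminus A$. The set $A_0=S\cap C$ is closed and 1-stable.

For $j\ge1$, start from $A=A_{j-1}$. While some $X\subseteq S\setminus A$ has $I(f;x_X\mid x_A)>2^{-j}|X|$, replace $A$ by $\mathrm{cl}(A\cup X)$. The result $A_j\subseteq S$ is closed and $2^{-j}$-stable. Put $p_f(z)=2^{-j}$ on $A_j\setminus A_{j-1}$, and zero elsewhere. The chain is eventually constant, and stability then forces $H(f\mid x_{A_j})=0$.

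**Total weight.** Let $j(X)$ be the stage at which $X$ was chosen. The chain rule gives $\sum_X2^{-j(X)}|X|\le H(f)$. Lemma 5(b) gives $|A_j\setminus A_0|\le w\sum_{j(X)\le j}|X|$. Thus
$$\sum_zp_f(z)\le\sum_{j\ge1}2^{-j}|A_j\setminus A_0|\le2wH(f).$$

**Overlap.** Let $(B_j)$ be the chain for $g$. Starting from $x_C$, reveal $x$ on $A_1,B_1,A_2,B_2,\dots$ in this order.

Consider the step that reveals $A_j$. Let $B$ be the current set in the other chain, and let $Z=(A_j\cap B)\setminus A_{j-1}$. By (1), $x_{A_j}$ is independent of $x_{B\cup C}$ given $x_{A_{j-1}\cup Z}$. So the information gained about the pair $(f,g)$ is at least
$$\begin{aligned}I(f;x_{A_j}\mid x_{A_{j-1}\cup B\cup C})&\ge I(f;x_{A_j}\mid x_{A_{j-1}\cup Z})\\&=I(f;x_{A_j}\mid x_{A_{j-1}})-I(f;x_Z\mid x_{A_{j-1}})\\&\ge I(f;x_{A_j}\mid x_{A_{j-1}})-2^{1-j}|Z|.\end{aligned}$$
Every $z\in Z$ has $\min\{p_f(z),p_g(z)\}=2^{-j}$. The steps revealing $B_j$ are symmetric. A variable belongs to $Z$ in at most one step, namely when it enters the second of the two chains.

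Sum over all steps, and use $H(f\mid x_{A_0})=H(f\mid x_C)$, which follows from (1). This gives
$$H(f,g\mid x_C)\ge H(f\mid x_C)+H(g\mid x_C)-2\sum_z\min\{p_f(z),p_g(z)\}.\qquad∎$$

### 2.3 Proof of Theorem 1

Take $b=3$, so that $w=14$. Put $c=c_0/(4w^2)$, $M=cn/K>1$ and $D=\ln|\Gamma|$. Replace each $S_u$ by its closure, which has size at most $wK$.

For a set $J$ of variables, consider the first prover's questions $u$ with $J\subseteq S_u$. Let $H(J)$ consist of the variables that lie in $S_u$ for more than a $1/M$ fraction of these questions. Then $|H(J)|\le wKM=s$. Put $C(J)=\mathrm{hull}(H(J))$.

The provers use shared randomness, which can be fixed at the end.

1. They pick a common $\tau\in\{0,\dots,r\}$ uniformly. Each starts with $J=\emptyset$.
2. In each of $\tau$ rounds, they share a fresh sequence of uniform points $(z,y)\in[n]\times[0,1]$. Each prover computes the profile $p$ of its honest answer relative to its own $C(J)$. It finds the first point with $y<p(z)$ and adds $z$ to its $J$. If $p=0$, it does nothing.
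3. Each uses shared randomness to choose a uniform legal assignment to $C(J)$. It privately extends this to a uniform legal assignment on $C(J)$ together with its own set, and answers honestly.

Fix a question pair $(u,v)$. Suppose the provers hold the same $J\subseteq S_u\cap S_v$. Call $J$ *final* if $I(f_u;f_v\mid x_{C(J)})\le1$.

If $J$ is not final, Lemma 6 shows that both provers add the same variable with probability at least
$$\frac{\sum_z\min\{p_{f_u}(z),p_{f_v}(z)\}}{\sum_z\max\{p_{f_u}(z),p_{f_v}(z)\}}\ge\frac1{8wD}.$$
This variable lies in $(S_u\cap S_v)\setminus H(J)$. Adding it divides the number of questions whose set contains $J$ by at least $M$, and $u$ remains among them. So this can happen at most $r$ times.

Hence, with probability at least $(r+1)^{-1}(8wD)^{-r}$, the provers end step 2 with the same final $J$. Write $C=C(J)$.

Given $x_C$, their answers are then independent and have the honest marginals. The relative entropy of the honest law of $(x_C,f_u,f_v)$ with respect to theirs is $I(f_u;f_v\mid x_C)\le1$. The honest law is accepted with probability 1. By data processing, theirs is accepted with probability at least $1/e$. Since $r+1\le2^r$, the value is at least $e^{-1}(16wD)^{-r}$. ∎

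### 2.4 Proof of Theorem 4

Take $b=2^q$, and define $\sigma$ by $K^{\sigma^{q-1}}=\sqrt n$. If $\sigma<2$, it suffices to win on the most likely tuple, which Lemma 5(a) allows. So assume $\sigma\ge2$.

For each question tuple we construct closed sets $C_T$, for $\emptyset\ne T\subseteq[q]$, in order of increasing $|T|$. We also construct an advice string that lets every prover in $T$ compute $C_T$.

Let $C_{\{i\}}$ be the closure of prover $i$'s set. Write $W_i^j=\bigcup\{C_T:i\in T,\ |T|\le j\}$. We maintain $|W_i^j|=O_q(K^{\sigma^{j-1}})$, so all sets involved are small.

For $|T|=j\ge2$, put $I_T=\bigcap_{i\in T}W_i^{j-1}$ and $M_j=K^{\sigma^{j-1}/2}$. Among the tuples whose $I_T$ contains a given set $J$, let $H_T(J)$ consist of the variables that lie in $I_T$ for more than a $1/M_j$ fraction of them.

For the actual tuple, start with $J=\emptyset$ and repeatedly add the first element of $I_T\setminus H_T(J)$. After at most $\log N/\log M_j$ additions, $I_T\subseteq H_T(J)$. Set $C_T=\mathrm{cl}(H_T(J))$. Its size is $O_q(M_jK^{\sigma^{j-2}})$, which maintains the size bound because $\sigma\ge2$.

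The advice lists the positions of the elements of $J$ in each $W_i^{j-1}$, $i\in T$. Over all $T$, it takes $O_q(\sigma^{-1}\log N)$ bits. By construction,
$$C_T\cap C_{T'}\subseteq C_{T\cup T'}.\tag{2}$$

Now define legal assignments $a_T$ to $C_T$ in order of decreasing $|T|$. By (2) and induction, the assignments $a_{T'}$ for $T'\supsetneq T$ agree with one another. By Lemma 5(a), their union is legal and extends to $C_T$. Let $a_T$ be the restriction to $C_T$ of the lexicographically first extension. It depends only on the sets $C_{T'}$ with $T'\supseteq T$.

Given the advice, prover $i$ can therefore compute $a_{\{i\}}$. These assignments agree and have a legal union, so the honest answers are accepted. The provers guess the advice using shared randomness, and win with probability $N^{-O_q(1/\sigma)}$. ∎

## 3. View systems and powering

We turn to Theorem 2. In Bogdanov's example, the provers cheat by using short lists of local solutions. We show that such lists are the only obstacle to powering, and then we eliminate them.

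Graphs are regular undirected multigraphs, with loops allowed. An *expander* is a graph of a fixed constant degree $d_1$ whose normalized eigenvalues, other than the top one, lie in $[0,1/10]$. Expanders of every size can be constructed in polynomial time: take an even power of the graphs in [Din, Lemma 2.1]. For vectors $p_j$ on the vertices, in either $\ell_1$ or squared $\ell_2$ distance,
$$\mathbb E_{j,j'}\,\mathrm{dist}(p_j,p_{j'})\le\tfrac{10}9\,\mathbb E_{j\sim j'}\,\mathrm{dist}(p_j,p_{j'}).\tag{3}$$

For nonnegative vectors, let $\mathrm{BC}(p,p')=\sum_a\sqrt{p(a)p'(a)}$. This quantity is superadditive in the pair $(p,p')$ and does not decrease under taking marginals. The sum $\sum_a\sqrt{p(a)}$ does not increase under taking marginals. For probability distributions, Jensen's inequality gives
$$\mathrm{KL}(R\|P)+\mathrm{KL}(R\|P')\ge-2\ln\mathrm{BC}(P,P'),\tag{4}$$
with equality when $R\propto\sqrt{PP'}$.

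A **view system** $\mathcal G$ is a graph with a set $S_v$ of variables, called its *view*, at each vertex. Its size is its number of directed edges. A **pseudo-solution** gives weights $\mu_v(a)\ge0$ to the legal assignments $a$ on $S_v$, with $\mathbb E_v\sum_a\mu_v(a)=1$. Define
$$\mathrm{spread}(\mu)=\mathbb E_v\sum_a\sqrt{\mu_v(a)},\qquad\mathrm{aff}(\mu)=\mathbb E_{u\sim v}\mathrm{BC}(\mu_u|,\mu_v|).$$
Here the bar denotes the marginal on $S_u\cap S_v$. The *defect* of $\mu$ is
$$1-\mathrm{aff}(\mu)=\tfrac12\,\mathbb E_{u\sim v}\big\|\sqrt{\mu_u|}-\sqrt{\mu_v|}\big\|_2^2.$$
We call $\mathcal G$ **$(L,\gamma)$-sound** if no pseudo-solution has spread at most $L$ and defect at most $\gamma$. This relaxation is in the spirit of [DS].

Let $\mathcal G^t$ have the walks of length $t$ as its edges. Its view at $v$ is the union of the views within distance $t$ of $v$. The next lemma applies the chain-rule method of [Raz, Hol] along a walk.

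**Lemma 7 (powering).** If $\mathcal G^t$ has a pseudo-solution $\mu$ of spread at most $L$ and affinity at least $\rho>0$, then $\mathcal G$ has one of spread at most $L\sqrt{2/\rho}$ and affinity at least $\rho^{1/t}$.

*Proof.* We define two distributions on walks $(v_0,e_1,\dots,e_t,v_t)$ with labels $a_i\in\Sigma^{S_{v_i}}$.

- Under $F$, draw $(v_0,f)$ with probability proportional to $\mu_{v_0}(f)$. Walk at random from $v_0$ and put $a_i=f|_{S_{v_i}}$.
- Under $F'$, do the same backwards from $v_t$.

All the $S_{v_i}$ lie in the powered views of both endpoints. So $Z=\mathrm{BC}(F,F')\ge\rho$. Put $Q=\sqrt{FF'}/Z$. Let $\nu^i$ be the pseudo-solution of $\mathcal G$ given by the law of $(v_i,a_i)$ under $Q$.

**Affinity.** Let $\alpha_i$ be the expected divergence of $Q(e_{i+1}\mid v_i,a_i)$ from a uniform edge out of $v_i$. Under $F$, the edge $e_{i+1}$ is uniform given the whole labelled walk up to $(v_i,a_i)$. The chain rule and convexity therefore give $\sum_{i<t}\alpha_i\le\mathrm{KL}(Q\|F)$.

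Define $\beta_i$ in the same way from $Q(e_{i+1}\mid v_{i+1},a_{i+1})$. Then $\sum_{i<t}\beta_i\le\mathrm{KL}(Q\|F')$. By the equality case of (4), some $i$ has $\alpha_i+\beta_i\le(2/t)\ln(1/Z)$.

Under $Q$, the labels $a_i$ and $a_{i+1}$ agree on their overlap. Apply data processing and (4) to the joint law of $e_{i+1}$ and this common restriction. This gives
$$\mathbb E_{u\sim v}\mathrm{BC}(\nu^i_u|,\nu^{i+1}_v|)\ge Z^{1/t}.$$
By superadditivity and the symmetry of the graph, $\nu=(\nu^i+\nu^{i+1})/2$ has affinity at least $Z^{1/t}$.

**Spread.** In a uniform walk, $v_0$ and $v_t$ are independent given $v_i=v$. Let $X_v(a)$ and $Y_v(a)$ be the conditional expectations of $\sqrt{\mu_{v_0}|_{S_v}(a)}$ and $\sqrt{\mu_{v_t}|_{S_v}(a)}$. Cauchy–Schwarz over the other labels gives $\nu^i_v(a)\le X_v(a)Y_v(a)/Z$. Hence
$$\sqrt{\nu^i_v(a)}\le\frac{X_v(a)+Y_v(a)}{2\sqrt Z}.$$
Each $\nu^i$ thus has spread at most $L/\sqrt Z$, and $\nu$ has spread at most $L\sqrt{2/Z}$. ∎

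**Lemma 8 (degree reduction).** One can convert $\mathcal G$ into a system $\mathcal G^\circ$ of degree $d_0=2d_1$, with the same views and $d_0$ times the size. A pseudo-solution of $\mathcal G^\circ$ with spread at most $L$ and defect at most $\gamma\le1/8$ yields one of $\mathcal G$ with spread at most $\sqrt2L$ and defect at most $36\gamma$.

*Proof.* Replace $v$ by a cloud consisting of its outgoing edges, each with view $S_v$. Put an expander on each cloud, and join each edge to its reverse by $d_1$ parallel edges.

Let $\phi_e=\sqrt{\mu_e}$, and let $\phi_v$ be its mean over the cloud of $v$. The mean squared distance across each of the two kinds of edge is at most $4\gamma$. By (3), $\mathbb E\|\phi_e-\phi_v\|^2\le4\gamma$.

The weights $\phi_v^2$ therefore have mean mass at least $1-4\gamma\ge1/2$, and spread at most $L$. The triangle inequality gives
$$\mathbb E_{u\sim v}\big\|\sqrt{\phi_u^2|}-\sqrt{\phi_v^2|}\big\|^2\le(3\cdot2\sqrt\gamma)^2.$$
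Normalizing the mass proves the lemma. ∎

**Lemma 9 (normalization).** Suppose $\mathcal G$ has spectral gap at least $\sigma\in(0,1]$, and a pseudo-solution of spread at most $L$ and defect at most $\gamma$. Put $\beta=\sqrt{\gamma/\sigma}$. Then there are probability distributions $\pi_v$ on $\Sigma^{S_v}$ such that:

- $\mathbb E_{u\sim v}\big\|\,\pi_u|-\pi_v|\,\big\|_1=O(\beta)$.
- For every $\theta>0$ and uniform $v$, a label $a\sim\pi_v$ is illegal or has $\pi_v(a)<\theta$ with probability $O(\beta+L\sqrt\theta)$.

*Proof.* Let $m_v$ be the mass of $\mu_v$. Then $\mathbb E_{u\sim v}(\sqrt{m_u}-\sqrt{m_v})^2\le2\gamma$, so $\mathrm{Var}(\sqrt{m_v})\le\beta^2$. As $\mathbb Em_v=1$, it follows that $\mathbb E|m_v-1|=O(\beta)$.

Put $\pi_v=\mu_v/m_v$, choosing arbitrarily if $m_v=0$. The first claim follows from $\|p-p'\|_1\le\|\sqrt p-\sqrt{p'}\|_2\|\sqrt p+\sqrt{p'}\|_2$.

For the second claim, all but an $O(\beta)$ fraction of vertices have $m_v\ge1/2$. At these vertices, the labels of probability below $\theta$ have total probability at most $\sum_a\sqrt{2\theta\mu_v(a)}$. ∎

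**Lemma 10 (gluing).** Given sets $C_j$, $j\in J$, each of $O(1)$ variables, one can construct a constant-degree regular graph on $J$ with the following properties. It contains an expander on $J$. If assignments $h_j\in\Sigma^{C_j}$ disagree across a $\beta$ fraction of its edges, then one global assignment agrees with all but an $O(\beta)$ fraction of the $h_j$.

*Proof.* For each variable, put an expander on the indices whose sets contain it. Pad with loops and add an expander on $J$. Give each variable its plurality value. By (3), the number of its occurrences that differ from this value is at most a constant times the number of disagreeing edges in its expander. Sum over the variables. ∎

## 4. Eliminating short lists

As in [DD, BM], we regard consistent lists as a covering space. We work over the hypercube, whose cycles are generated by squares. The difficulty is that a view sees only part of a sheet of the cover. We need a distance between sheets that can be read from one view and barely changes along edges.

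The next lemma provides it. Its proof combines derandomized squaring [RV] with expander-walk amplification for operators [JMRW]. A word $i_1\cdots i_\ell$ over $[m]$ stands for the operator $g_{i_1}\cdots g_{i_\ell}$. A list of words stands for the average of its operators.

**Lemma 11 (smoothing).** Given $m$ and $\eta\in(0,1/2)$, one can efficiently construct lists of words $W\subseteq U$, of total length $(m/\eta)^{O(1)}$, with the following property. Let $g_1,\dots,g_m$ be orthogonal involutions of a finite-dimensional Euclidean space, and let $\|f\|\le1$. If $\|ug_if-g_iuf\|\le\eta$ for all $u\in U$ and all $i$, then $\|(I-g_i)Wf\|\le10\eta$ for all $i$.

*Proof.* We may work on the orthogonal complement of the vectors fixed by every $g_i$.

**Step 1.** Let $A_0$ list the $m$ letters and $m$ empty words. Put an expander on the list $A_j$. Let $A_{j+1}$ list the words $\mathrm{reverse}(s)\,s'$ over its directed edges $(s,s')$. As operators,
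$$0\preceq A_{j+1}\preceq0.9A_j^2+0.1I.$$
The operator $I-A_0$ is positive definite. By induction so is every $I-A_j$, and
$$(I-A_{j+1})^{-1}\preceq\tfrac{10}9(I-A_j^2)^{-1}\preceq\tfrac59\big((I-A_j)^{-1}+I\big).$$
Iterate this, and use $1+4a^2\le(1-a)^{-1}$ for $a\in[0,1)$. We get
$$4A_j^2\preceq\tfrac14I+(5/9)^j(I-A_0)^{-1}.$$

The projection $P_i=(I-g_i)/2$ satisfies $P_i\preceq m(I-A_0)$. Hence $P_i(I-A_0)^{-1}P_i\preceq mI$. Take $A=A_j$ with $j=O(\log(m/\eta))$ such that $m(5/9)^j\le\eta^2$. Then
$$\|A(I-g_i)z\|\le\tfrac14\|(I-g_i)z\|+\eta\qquad\text{whenever }\|z\|\le1.\tag{5}$$

**Step 2.** Let $s_1,s_2,\dots$ be a stationary walk on an expander on the list $A$. Let $W_j$ list the words $s_j\cdots s_1$. Choose $h=O(\log(1/\eta))$ with $2(0.6)^h\le\eta$. Put $W=W_h$ and $U=\bigcup_{j\le h}W_j$.

Fix $i$, and let $y_j(s)=\mathbb E[s_j\cdots s_1(I-g_i)f\mid s_{j+1}=s]$. Let $\bar y_j$ be its mean over $s$. Put $a_j=\|\bar y_j\|$ and $b_j^2=\mathbb E_s\|y_j(s)-\bar y_j\|^2$.

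By hypothesis, $\bar y_j$ is within $\eta$ of $(I-g_i)W_jf$. So (5) gives $\|A\bar y_j\|\le a_j/4+3\eta$. Since $y_{j+1}(s')=\mathbb E_{s\sim s'}\,s\,y_j(s)$,
$$a_{j+1}\le a_j/4+b_j+3\eta,\qquad b_{j+1}\le(a_j+b_j)/10.$$
Thus $a_{j+1}+2b_{j+1}\le0.6(a_j+2b_j)+3\eta$. As $a_0\le2$ and $b_0=0$, we get $a_h\le8.5\eta$. Finally, $\|(I-g_i)Wf\|\le a_h+\eta$. ∎

**Lemma 12.** Let $L\ge2$ and $B=L(\log_2n)/\delta$. One can construct a view system of size $nB^{O(1)}$, with views of size $B^{O(1)}$, that is $(L,B^{-O(1)})$-sound whenever $\mathrm{val}(\Phi)\le1-\delta$.

*Proof.* **Routing.** Let $m=\lceil\log_2n\rceil$, and place the constraints at distinct vertices of the cube $\mathbb F_2^m$. Apply Lemma 10 to their scopes.

The directed edges of the resulting graph split into $O(1)$ permutations. Beneš routing realizes any permutation by paths in the cube, with each vertex on $O(m)$ paths. (Routing is used similarly in [DM].) Let $T_x$ be the union of the scopes at the endpoints of the paths through $x$. Then $|T_x|=O(m)$.

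Given assignments $h_x\in\Sigma^{T_x}$, call $(x,i)$ *bad* if $h_x$ is illegal or disagrees with $h_{x+e_i}$. If a $\kappa'$ fraction of pairs is bad, then $O(\kappa'm^2n)$ paths meet a vertex $x$ that has a bad pair. Lemma 10 then gives $\mathrm{val}(\Phi)\ge1-O(\kappa'm^2)$. Hence at least a $\kappa=\Omega(\delta/m^2)$ fraction of pairs is always bad.

**Construction.** For a sufficiently small constant $c'>0$, set
$$\tau=\frac\kappa{10m},\qquad\theta=(c'\tau/L)^2,\qquad\eta=c'\theta\tau\sqrt{\tau/m}.$$
Take $W$ and $U$ from Lemma 11. Let $\Lambda$ be one more than the maximum word length. For a word $u$, let $\bar u\in\mathbb F_2^m$ be the sum of the basis vectors of its letters.

The graph is the cube. The view $S_x$ is the union of the sets $T_{x+\bar u+y}$, where $u$ is a possibly empty suffix of a word in $U$, and $y$ has Hamming weight at most 2.

Suppose there is a pseudo-solution of spread at most $L$ and defect at most $\gamma=(c'\eta^2/\Lambda)^2/m^3$. Note that $\gamma\ge B^{-O(1)}$. We derive a contradiction.

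**A cover.** Apply Lemma 9 with $\sigma=1/m$. After an arbitrarily small change, all the probabilities $\pi_x(a)$ have a common denominator $M$. No bound below depends on $M$.

Label the points $p\in\Omega=\mathbb F_2^m\times[M]$ so that the labels $\ell(p)$ in the fibre over $x$ have distribution $\pi_x$. Across each cube edge, match the two fibres so that as many labels as possible agree. This defines involutions $p\mapsto pg_i$ of $\Omega$.

Call $p$ *consistent* if $\ell(p)$ agrees with $\ell(pg_i)$ for every $i$. The fraction of inconsistent points is $O(m\sqrt{m\gamma})$, which is at most $\eta^2/(8\Lambda)$.

**A nearly invariant distance.** Consider the pairs $(p,p')$ lying in a common fibre, with the uniform probability measure. The $g_i$ act on both coordinates, and so act on functions of pairs as orthogonal involutions. For a pair over $x$, let $\Delta_s(p,p')$ be the indicator that the two labels differ on $T_{x+s}$.

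Let $u$ be a word of $U$, possibly with one letter added at either end. Every view on the path from $x$ along $u$ contains $T_{x+\bar u}$. So $(u\Delta_0)(p,p')=\Delta_{\bar u}(p,p')$, unless one of the two lifted paths meets an inconsistent point. It follows that $\|u\Delta_0-\Delta_{\bar u}\|\le\eta/2$.

The words $ui$ and $iu$ have the same sum, so Lemma 11 applies to $f=\Delta_0$. Put
$$d=\mathbb E_{u\in W}\Delta_{\bar u},\qquad d_i=\mathbb E_{u\in W}\Delta_{\bar u+e_i}.$$
Then $\|d-d_i\|\le11\eta$, and $d$ is a pseudometric on each fibre.

Call a label *heavy* if it occupies at least a $\theta$ fraction of its fibre. Call a fibre *exceptional* if two of its heavy labels have $|d-d_i|>\tau$ for some $i$. Since $d$ and $d_i$ depend only on the labels, the fraction of exceptional fibres is at most $m(11\eta)^2/(\theta\tau)^2\le\tau/3$.

Call a point *good* if it is consistent, its label is legal and heavy, and its fibre is not exceptional. By Lemma 9 and the bounds above, all but a $\tau$ fraction of points are good. We have two rules.

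1. If $p,p'$ are good points of one fibre, then $d(pg_i,p'g_i)=d_i(p,p')\le d(p,p')+\tau$.
2. If $p$, $pg_i$ and $pg_j$ are good, then $d(pg_ig_j,pg_jg_i)=0$. Indeed, both labels agree with $\ell(p)$ on every $T_{x+e_i+e_j+\bar u}$ with $u\in W$.

**Decoding.** Choose $p_0\in\Omega$ uniformly, lying over $x_0$, say. Define a section by
$$s(x_0+y)=p_0g_1^{y_1}\cdots g_m^{y_m}.$$
Fix $y$ and $i$, and put $x=x_0+y$. Let $p_j=p_0g_1^{y_1}\cdots g_j^{y_j}$, and define $p'_j$ in the same way from $y+e_i$. Then $p'_i=p_ig_i$.

Each of the points $p_j,p_jg_i,p'_j$, for $i\le j\le m$, is uniform in $\Omega$. So all of them are good with probability at least $1-3m\tau$. In that case, whenever $j\ge i$ and $y_{j+1}=1$, the two rules give
$$\begin{aligned}d(p_{j+1}g_i,p'_{j+1})&\le d(p_jg_{j+1}g_i,\,p_jg_ig_{j+1})+d(p_jg_ig_{j+1},\,p'_jg_{j+1})\\&\le d(p_jg_i,p'_j)+\tau.\end{aligned}$$
When $y_{j+1}=0$, nothing changes. Hence $s(x)$ is good and $d(s(x)g_i,s(x+e_i))\le m\tau$.

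Finally, choose $u\in W$ uniformly. For every $x$, let $h_{x+\bar u}$ be the restriction of $\ell(s(x))$ to $T_{x+\bar u}$. By the definition of $d$, the expected fraction of bad pairs is at most $3m\tau+m\tau<\kappa$. This is a contradiction. ∎

**Proposition 13.** With size bounds of the same form as in Lemma 12, one can make the system $(L,1/72)$-sound and of degree $d_0$.

*Proof.* By Lemmas 12 and 8, there is a constant integer $C$ such that, for every $R\ge0$, we can build a degree-$d_0$ system that is $(3^RL,(3^RB)^{-C})$-sound.

Take $R=\lceil C\log_2B\rceil$ and $t=144\cdot3^C$. Following Dinur's iteration, apply $\mathcal G\mapsto(\mathcal G^t)^\circ$ a total of $R$ times. Each round multiplies the size and the view size by a constant, so the total blow-up is $B^{O(1)}$.

Suppose that after a round there is a pseudo-solution of spread at most $L'$ and defect at most $\gamma\le1/72$. By Lemmas 8 and 7, before the round there is one of spread at most $3L'$ and defect at most
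$$1-(1-36\gamma)^{1/t}\le\frac{72\gamma}t=\frac\gamma{2\cdot3^C}.$$
If the final system were not $(L,1/72)$-sound, the initial one would have a pseudo-solution of spread at most $3^RL$ and defect at most $2^{-R}3^{-RC}\le(3^RB)^{-C}$. This is a contradiction. ∎

## 5. Shortening the answers

We use the existence of PCPs of proximity [BGHSV, Din]. For every fixed $\alpha>0$, a Boolean circuit can be converted in polynomial time into a list of constant-arity constraints, on its inputs and on auxiliary bits, such that:

- every accepted input extends to a satisfying assignment;
- any assignment satisfying more than half of the constraints has its input part within relative distance $\alpha$ of an accepted input.

**Lemma 14.** There are absolute constants $\gamma_1,C_1>0$ such that the following holds. Let $L\ge2$, and let $\mathcal G$ have degree $d_0$, size $N$ and views of size at most $K$. One can construct a Boolean constraint system $\Phi'=\bigcup_v\Phi_v$, and a view system $\mathcal G'$ for it, such that:

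- $\mathcal G'$ has size $N(KL)^{O(1)}$ and views of size $L^{O(1)}$.
- The variables of $\Phi_v$ have honest values determined by the assignment to $S_v$. These satisfy $\Phi_v$ when that assignment is legal.
- If $\mathcal G$ is $(C_1L,1/72)$-sound, then $\mathcal G'$ is $(L,\gamma_1)$-sound.

*Proof.* Let $\beta>0$ be a small absolute constant. Put $\gamma_1=\beta^2$ and $\theta=(\beta/L)^2$. Constants hidden in $O(\beta)$ do not depend on $\beta$.

**Variables.** Fix an explicit binary code for $\Sigma^K$ of length $\mathrm{poly}(K)$ and relative distance at least $1/4$. For each edge $e=uv$, introduce a block $Y_e$ of bits. Honestly, it encodes the assignment to $S_u\cap S_v$, padded to length $K$.

Let $\Phi_v$ be a PCP of proximity for the statement that the blocks at $v$ encode the restrictions of one legal assignment to $S_v$. Include that assignment, in binary, among the circuit's inputs. The circuit has size $\mathrm{poly}(K)$, since $S_v$ contains only $\mathrm{poly}(K)$ distinct constraints.

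Choose the proximity constant small enough that satisfying more than half of $\Phi_v$ puts each block at $v$ within relative distance $1/20$ of such an encoding. We then say that the assignment *decodes* to the legal assignment on $S_v$.

**Views.** Let $q$ be the least power of two that is at least $1/(\beta\theta^2)$. Let $J=\mathbb F_q^h$, where $h\ge2$ is least such that $|J|$ is at least the block length and every $|\Phi_v|$.

Index the constraints of each $\Phi_v$, and the positions in a block, cyclically by $J$. Their frequencies are then within a factor 2 of uniform. The *cell* $C_{v,j}$ consists of the variables of constraint $j$ of $\Phi_v$ and the bits $Y_e(j)$ for $e\ni v$. Let $R_v$ be the graph on $J$ that Lemma 10 gives for these cells.

The vertices of $\mathcal G'$ are the tuples $\xi=(v,x,y,j)$ with $x,y,j\in J$. The view of $\xi$ is the union of the cells of $v$ indexed by the parametrized plane
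$$(s,s')\mapsto x+sy+s'(j-x),\qquad(s,s')\in\mathbb F_q^2.$$
There are four kinds of edge, repeated so as to have equal weight:

1. Replace $j$ by a neighbor in $R_v$.
2. Reparametrize the plane by an invertible affine map of $\mathbb F_q^2$.
3. Replace $v$ by a neighbor in $\mathcal G$.
4. Move along an expander on all the vertices.

The first two claims of the lemma follow from the construction.

Suppose $\mathcal G'$ is not $(L,\gamma_1)$-sound. Its spectral gap is at least $1/5$. Lemma 9 gives distributions $\pi_\xi$ whose marginals are $O(\beta)$-close on average across each kind of edge. Except with probability $O(\beta)$, a label is legal and *heavy*, meaning that it has probability at least $\theta$.

**A line predicts a point.** The *line part* of a label at $\xi$ is its restriction to the cells indexed by $x+sy$, $s\in\mathbb F_q$. Its *point part* is its restriction to cell $j$.

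Regard labels as functions on $\mathbb F_q^2$. Suppose two labels differ on a fraction $\phi>0$ of the points. By Chebyshev's inequality, they agree on a random line with probability at most $1/(\phi q)$. If they do, they differ at a random point off that line with probability at most $2\phi$.

There are at most $1/\theta$ heavy labels. So after a random reparametrization, the line part determines the point part among them, except with probability $2/(q\theta^2)\le2\beta$.

By edges of kind 2, there are therefore maps $P_\xi$ that predict the point part from the line part, with average error $O(\beta)$ under $\pi_\xi$. For each $e\ni v$, the same argument gives maps $P^e_\xi$ that predict $Y_e(j)$ from the bits $Y_e(x+sy)$ alone.

**Decoding a vertex.** Choose $x,y,j_0$ uniformly. Draw a label from $\pi_{v,x,y,j_0}$, and let $b_v$ be its line part. Put $h_{v,j}=P_{v,x,y,j}(b_v)$ for all $j$.

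By edges of kind 1 and (3), the law of $b_v$ is $O(\beta)$-close, on average, to the law of the line part at an independent uniform $j$. So for a random edge $jj'$ of $R_v$, we can couple $b_v$ with labels at $j$ and $j'$ such that, with probability $1-O(\beta)$:

- both labels have line part $b_v$;
- both are legal, and they agree with each other;
- both predictions are correct.

Lemma 10 now gives an assignment $z_v$, determined by $b_v$, that agrees with all but an expected $O(\beta)$ fraction of the $h_{v,j}$. It violates an expected $O(\beta)$ fraction of $\Phi_v$. By Markov's inequality, it decodes with probability $1-O(\beta)$.

**Comparing neighbors.** For a random edge $e=uv$, use an edge of kind 3 to couple the two labels at $j_0$. With probability $1-O(\beta)$, they give the same values $c$ to the bits $Y_e(x+sy)$.

For uniform $j$, each of the following holds with probability $1-O(\beta)$:

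- $h_{u,j}$ gives $Y_e(j)$ the value $P^e_{u,x,y,j}(c)$.
- $h_{v,j}$ gives $Y_e(j)$ the value $P^e_{v,x,y,j}(c)$.
- These two predicted values are equal.

For the first two, couple the line part with a label at $j$, as above. For the third, also use the edge of kind 3 at $j$.

So $z_u$ and $z_v$ differ on an expected $O(\beta)$ fraction of $Y_e$. With probability $1-O(\beta)$, both decode and they differ on less than $1/10$ of $Y_e$. Since $1/10+2/20<1/4$, the decoded assignments then agree on $S_u\cap S_v$.

Discard the labels that are not heavy or do not decode. Fix $x,y,j_0$ for which the agreement probability is still $1-O(\beta)$. The laws of the decoded assignments have supports of size at most $1/\theta$. Since $\mathrm{BC}(p,p')\ge\sum_a\min\{p(a),p'(a)\}$, normalizing them gives a pseudo-solution of $\mathcal G$ with defect $O(\beta)$ and spread at most $2/\sqrt\theta=2L/\beta$. Choose $\beta$ small enough, and put $C_1=2/\beta$. ∎

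## 6. Proof of Theorem 2

Put $L=2/\sqrt\varepsilon$. For (a), let $\mathcal G$ be the system of Proposition 13. For (b), apply Proposition 13 with parameter $\sqrt2C_1L$, then Lemma 14 with parameter $\sqrt2L$, and then Lemma 8.

In both cases $\mathcal G$ has degree $d_0$ and size $nB^{O(1)}$. If $\mathrm{val}(\Phi)\le1-\delta$, it is $(L,\gamma)$-sound for an absolute constant $\gamma>0$. Its views have size $B^{O(1)}$ in case (a) and $\varepsilon^{-O(1)}$ in case (b).

Let $t=\lceil\gamma^{-1}\ln(1/\varepsilon)\rceil$. The verifier chooses a random walk of length $t$, with endpoints $u$ and $v$.

- The first prover receives $u$ and assigns all variables in views within distance $2t$ of $u$.
- The second prover receives $v$ and assigns all variables in views within distance $t$ of $v$.
- The verifier accepts if the first answer is legal and restricts to the second.

This is a projection game. Since $d_0^{2t+1}=\varepsilon^{-O(1)}$, its size and answer length are as claimed. It is local in case (a) by definition. In case (b), take as the set of a question the union of the original views $S_v$ for which $\Phi_v$ uses a requested bit. Locality then follows from Lemma 14.

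Suppose a strategy wins with probability at least $\varepsilon$. At each vertex of $\mathcal G^t$, give weight $1/2$ to each prover's answer, restricted to the view there. Delete illegal answers.

By superadditivity, these weights have affinity at least $\varepsilon$. Their mean mass $m$ is at most 1. Each nonzero weight is at least $1/2$, so their spread is at most $\sqrt2\,m$. Normalizing gives a pseudo-solution of $\mathcal G^t$ with affinity at least $\varepsilon$ and spread at most $\sqrt2$.

By Lemma 7, $\mathcal G$ has a pseudo-solution of spread at most $2/\sqrt\varepsilon=L$ and affinity at least $\varepsilon^{1/t}\ge1-\gamma$. Therefore $\mathrm{val}(\Phi)>1-\delta$. ∎

## References

- [BGHSV] E. Ben-Sasson, O. Goldreich, P. Harsha, M. Sudan, S. Vadhan. Robust PCPs of proximity, shorter PCPs, and applications to coding. SICOMP, 2006.
- [BM] M. Bafna, D. Minzer. Characterizing direct product testing via coboundary expansion. STOC 2024.
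- [BMVY] M. Bafna, D. Minzer, N. Vyas, Z. Yun. Quasi-linear size PCPs with small soundness from HDX. STOC 2025.
- [Bog] A. Bogdanov. Gap amplification fails below 1/2. ECCC, 2005.
- [DD] Y. Dikstein, I. Dinur. Agreement theorems for high dimensional expanders in the low acceptance regime: the role of covers. STOC 2024.
- [DFKRS] I. Dinur, E. Fischer, G. Kindler, R. Raz, S. Safra. PCP characterizations of NP: toward a polynomially-small error-probability. Computational Complexity, 2011.
- [Din] I. Dinur. The PCP theorem by gap amplification. JACM, 2007.
- [DM] I. Dinur, O. Meir. Derandomized parallel repetition via structured PCPs. arXiv:1002.1606.
- [DOV] Y. Dikstein, I. Oppenheim, I. Valentiner-Branth. Polynomial swap coboundary expansion with applications to LTCs and PCPs. arXiv:2611.16295.
- [DS] I. Dinur, D. Steurer. Analytical approach to parallel repetition. STOC 2014.
- [FK] U. Feige, J. Kilian. Impossibility results for recycling random bits in two-prover proof systems. STOC 1995.
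- [Hol] T. Holenstein. Parallel repetition: simplifications and the no-signaling case. Theory of Computing, 2009.
- [HR] M. Hopkins, A. Ray. A simple sub-polynomial degree coboundary expander. arXiv:2605.22173.
- [JMRW] F. G. Jeronimo, T. Mittal, S. Roy, A. Wigderson. Almost Ramanujan expanders from arbitrary expanders via operator amplification. FOCS 2022.
- [MR] D. Moshkovitz, R. Raz. Two-query PCP with subconstant error. JACM, 2010.
- [MRY] D. Moshkovitz, G. Ramnarayan, H. Yuen. A no-go theorem for derandomized parallel repetition: beyond Feige–Kilian. arXiv:1607.07130.
- [Raz] R. Raz. A parallel repetition theorem. SICOMP, 1998.
- [RV] E. Rozenman, S. Vadhan. Derandomized squaring of graphs. RANDOM 2005.
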